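\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\PMCG}{\operatorname{PMCG}}
\newcommand{\PMCGc}{\operatorname{PMCG}_c}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Yb}{\mathbf Y}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
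\newcommand{\Tc}{\mathcal T}

\title{Big pure mapping class groups have derived length $\omega$ or $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Domat proved that the closure of the compactly supported mapping classes of an infinite-type surface has nontrivial abelianization. We determine how far this persists down the transfinite derived series. In genus at least two no countable term is perfect, and the series stops at exactly the first uncountable ordinal. In genus zero and one it stops at exactly $\omega$. Every nontrivial factor of the series after the first contains every direct sum of at most $2^{\aleph_0}$ cyclic groups as a pure subgroup. In genus at least two the largest perfect subgroup is analytic but not Borel.
\end{abstract}

\section{Introduction}

Throughout, $S$ is a connected, orientable, second-countable surface of infinite type with compact, possibly empty, boundary. Write $\PMCG(S)$ for its pure mapping class group, $\PMCGc(S)$ for the subgroup of compactly supported classes, and
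\[
G=\overline{\PMCGc(S)} .
\]
The dense subgroup $\PMCGc(S)$ is perfect once the genus is at least three. Nevertheless Domat \cite{Dom}, together with Dickmann in the one-ended case, proved that neither $G$ nor $\PMCG(S)$ is ever perfect, and that $H_1(G;\Z)$ contains $\oplus_{2^{\aleph_0}}\Q$. Malestein and Tao \cite{MT} carried this over to certain full mapping class groups. Palmer and Wu \cite{PW} showed that the homology of $G$ is uncountable in every positive degree. Here and below, homology is that of the discrete group.

These results leave open how far $G$ is from being perfect. For a finite-type surface of genus two, for instance, the pure mapping class group is not perfect but its commutator subgroup is \cite{KM}. The natural measure is the \textbf{transfinite derived series} of a group $H$:
\[
H^{(0)}=H,\qquad H^{(\alpha+1)}=[H^{(\alpha)},H^{(\alpha)}],\qquad
H^{(\alpha)}=\bigcap_{\beta<\alpha}H^{(\beta)}\ \text{ for limit }\alpha .
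\]
The least $\alpha$ for which $H^{(\alpha)}$ is perfect is the \textbf{derived length} of $H$. Domat's theorem says that the derived length of $G$ is at least $1$. We compute it for every surface. Let $\omega_1$ be the first uncountable ordinal.

\begin{mainthm}\label{A}
Let $S$ be an infinite-type surface and $G=\overline{\PMCGc(S)}$.
\begin{enumerate}[(i)]
\item If $S$ has genus at least two (possibly infinite), then $G^{(\alpha)}$ is perfect if and only if $\alpha\ge\omega_1$.
\item If $S$ has genus at most one, then $G^{(\alpha)}$ is perfect if and only if $\alpha\ge\omega$, and $G^{(\omega)}$ is trivial.
\end{enumerate}
In particular, a nontrivial term $G^{(\alpha)}$ with $\alpha$ countable is never perfect.
\end{mainthm}

Abstract groups can have arbitrarily long derived series, by Mal'cev \cite{Mal}. For a Polish group $\omega_1$ is the largest possible length (Proposition~\ref{upper}). Adding the handle shifts does not change the answer.

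\begin{mainthm}\label{B}
The derived length of $\PMCG(S)$ is $\omega_1$ if $S$ has genus at least two, and $\omega$ otherwise.
\end{mainthm}

For example, the full mapping class group of the Loch Ness monster has derived length $\omega_1$.

We next turn to the factors $H_1(G^{(\alpha)};\Z)=G^{(\alpha)}/G^{(\alpha+1)}$. Domat asked whether the first one has torsion \cite[Question 11.3]{Dom}, and Palmer and Wu \cite{PW} observed an element of order $10$ in genus two. All later nontrivial factors turn out to have torsion of every order, on every surface. Recall that a subgroup $A$ of an abelian group $B$ is \textbf{pure} if $A\cap kB=kA$ for all $k\ge1$.

\begin{mainthm}\label{C}
Let $\alpha$ be smaller than the derived length of $G$. Then $H_1(G^{(\alpha)};\Z)$ contains $\oplus_{2^{\aleph_0}}\Z$ as a pure subgroup. If $\alpha\ge1$, it contains every direct sum of at most $2^{\aleph_0}$ cyclic groups as a pure subgroup.
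\end{mainthm}

The cardinal is optimal, since $|G|=2^{\aleph_0}$.

\begin{maincor}\label{D}
If $\alpha$ is smaller than the derived length of $G$, then $G^{(\alpha)}$ surjects onto $\oplus_{2^{\aleph_0}}\Q$ and onto every compact metrizable abelian group.
\end{maincor}

Finally, one may hope to describe the largest perfect subgroup of $G$, which is where the series ends. Our last result rules out any Borel description.

\begin{mainthm}\label{E}
If $S$ has genus at least two, then the largest perfect subgroup of $G$ is a complete analytic subset of $G$. In particular it is not Borel.
\end{mainthm}

From \cite{Dom} we take the idea of applying the projection machinery of \cite{BBF15,BBFS} to an escaping sequence of end-separating curves. We also use many counting functions at once, of which only boundedly many fail to be additive on a given product. This device is due to Rhemtulla \cite{Rhe}, and Bestvina, Bromberg and Fujiwara \cite{BBF19} developed it for acylindrically hyperbolic groups. Counting maps with values in a free group were considered by Fujiwara and Kapovich \cite{FK}. Our treatment of large powers in Section~\ref{sec:pure} follows the idea behind Lyndon's parametric exponents \cite{Lyn}.

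\tableofcontents

\section{Outline}

A quasimorphism can show that an element needs many commutators. We must also control how deep in the derived series the entries of those commutators lie. For this we replace real-valued quasimorphisms by maps to a free group $F$.

Given an end-separating curve and its image under $g\in G$, we list in order the curves about which a large twist occurs between them. The amounts of twisting spell a word in $F$. We use many disjoint spelling codes, and on any product at most six of them fail to be multiplicative. An ultrafilter then gives an actual homomorphism from $G$ to an ultrapower $F^*$. This occupies Sections 4 and 5, with the one-ended case in the appendix.

Section 6 takes place in free groups. We consider infinitely nested commutators
\[
[y_1,[y_2,[y_3,\dots]]],
\]
where the $y_j$ are built recursively along a tree. Such an element lies in every normal subgroup containing some $y_j$, so it is deep in the derived series. Conversely, an expression for it by $k$ commutators must involve one of the first $2k$ of the $y_j$. This shows that its depth is exactly the rank of the tree.

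Section 7 proves the upper bounds and deduces Theorems \ref{A}, \ref{B} and \ref{E}. Section 8 proves Theorem~\ref{C} and Corollary~\ref{D}. Section 9 records what remains open.

\section{Background}

We write $\N=\{1,2,\dots\}$ and $[x,y]=xyx^{-1}y^{-1}$. Curves are essential simple closed curves up to isotopy, and $T_\gamma$ is the Dehn twist about $\gamma$.

\subsection{Big mapping class groups}\label{sec:mcg}

The groups $G$ and $\PMCG(S)$ are Polish, and $\PMCG(S)/G$ is abelian \cite{APV}. They coincide when at most one end of $S$ is accumulated by genus \cite{PV}.

Let $K$ be a compact surface of genus at least two. The commutator subgroup of $\MCG(K)$ is perfect, and $H_1(\MCG(K);\Z)$ is trivial or $\Z/10$; see \cite[Theorem 4.2]{KM} and \cite[\S3]{Kor}. Taking the union over an exhaustion of $S$ gives the following.

\begin{lemma}\label{P0}
If $S$ has genus at least two, then $G_0=[\PMCGc(S),\PMCGc(S)]$ is a perfect normal subgroup of $G$ containing the tenth power of every Dehn twist.
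\end{lemma}

\subsection{The transfinite derived series}

Each $H^{(\alpha)}$ is normal in $H$, and a homomorphism $H\to K$ sends $H^{(\alpha)}$ into $K^{(\alpha)}$. An element lies in $H^{(\alpha)}$ if and only if it lies in $H^{(\beta+1)}$ for all $\beta<\alpha$. Every term contains every perfect subgroup. The series is therefore constant from its first perfect term on, and that term is the largest perfect subgroup $\Pc(H)$.

\subsection{Annular projections}

Let $\gamma$ be an \textbf{end-separating} curve, that is, a separating curve with ends of $S$ on both sides. Put $\Yb=G\cdot\gamma$, and let $\Cc(Y)$ be the annular curve graph of $Y\in\Yb$. Distinct elements of $\Yb$ intersect, and the annular projections between them satisfy the projection axioms of \cite{BBF15}; see \cite[\S3.4 and Lemma 4.1]{Dom}. By \cite[Theorem 4.1 and Lemma 4.13]{BBFS}, these projections can be changed equivariantly by a bounded amount so that the Behrstock inequality becomes an equality of sets. We use the result in the following form.

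\begin{proposition}\label{proj}
There are $\theta>0$ and nonempty sets $\pi_Y(X)\subset\Cc(Y)$, for distinct $X,Y\in\Yb$, with $g\pi_Y(X)=\pi_{gY}(gX)$ for $g\in G$, such that $d_Y(X,Z)=\diam(\pi_Y(X)\cup\pi_Y(Z))$ satisfies:
\begin{itemize}
\item[(P0)] $d_Y(X,X)\le\theta$;
\item[(P1)] if $d_Y(X,Z)>\theta$, then $\pi_Z(X)=\pi_Z(Y)$;
\item[(P2)] given $X$ and $Z$, only finitely many $Y$ have $d_Y(X,Z)>\theta$;
\item[(P3)] $d_Y(X,T_Y^kX)$ differs from $|k|$ by at most $\theta$, for all $k\in\Z$.
\end{itemize}
\end{proposition}

Property (P3) is the twisting estimate of \cite[\S2.4]{MM}, which survives a bounded change of the projections. Set
\[
\Yb(X,Z)=\{Y\in\Yb\setminus\{X,Z\} : d_Y(X,Z)>2\theta\}.
\]

\begin{proposition}[{\cite[Proposition 2.3 and Lemma 2.4]{BBFS}}]\label{order}
Declaring $Y<Y'$ when $d_Y(X,Y')>\theta$ totally orders $\Yb(X,Z)$. Suppose that consecutive terms of $Y_0,\dots,Y_l$ are distinct and that $d_{Y_i}(Y_{i-1},Y_{i+1})>2\theta$ for $0<i<l$. Then $Y_1,\dots,Y_{l-1}$ belong to $\Yb(Y_0,Y_l)$ and are in increasing order.
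\end{proposition}

If $Y<Y'$ in $\Yb(X,Z)$, then
\begin{equation}\label{eq:order}
\pi_{Y'}(Y)=\pi_{Y'}(X)\qquad\text{and}\qquad \pi_Y(Y')=\pi_Y(Z).
\end{equation}
The first equality is (P1). It gives $d_{Y'}(Z,Y)>2\theta$, and hence the second. This inequality also shows that $\Yb(Z,X)$ carries the opposite order.

\section{Building tripods}

A \textbf{turn} is a triple $(Y,P,Q)$ with $Y\in\Yb$ and $P,Q\subset\Cc(Y)$. Its \textbf{size} is $\diam(P\cup Q)$ and its \textbf{reverse} is $(Y,Q,P)$. The group $G$ acts on turns and preserves size. For a finite sequence $p$ of turns, let $\bar p$ consist of the reversed turns in the opposite order.

For $X,Z\in\Yb$, let $\sigma(X,Z)$ be the sequence of turns $(Y,\pi_Y(X),\pi_Y(Z))$, where $Y$ runs through $\Yb(X,Z)$ in order. Then $\sigma$ is equivariant and $\sigma(X,X)$ is empty. The next lemma is the argument of \cite[Lemma 3.6]{BBFS}, with the projections recorded as well as the curves.

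\begin{lemma}\label{tripod}
For any $X_1,X_2,X_3\in\Yb$ there are sequences of turns $p_1,p_2,p_3$ such that, for $i\ne j$,
\[
\sigma(X_i,X_j)=p_i\,e_{ij}\,\bar p_j ,
\]
where $e_{ij}$ consists of at most two turns.
\end{lemma}

\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$, let $\mathbf L_i$ be the set of $Y\in\Yb(X_i,X_j)\cap\Yb(X_i,X_k)$ with $\pi_Y(X_j)=\pi_Y(X_k)$. The definition of the order involves only the starting curve $X_i$. So $\mathbf L_i$ determines the same subsequence $p_i$ of $\sigma(X_i,X_j)$ and of $\sigma(X_i,X_k)$.

Call $Y'\in\Yb(X_i,X_j)$ \emph{early} if $Y'=X_k$ or $d_{Y'}(X_i,X_k)>\theta$. Call it \emph{late} if $Y'=X_k$ or $d_{Y'}(X_k,X_j)>\theta$. By the triangle inequality, every element is early or late.

We claim that if $Y<Y'$ and $Y'$ is early, then $Y\in\mathbf L_i$. When $Y'=X_k$ this is \eqref{eq:order}. Otherwise \eqref{eq:order} gives $d_{Y'}(X_k,Y)=d_{Y'}(X_k,X_i)>\theta$. Hence $Y\ne X_k$, and $\pi_Y(X_k)=\pi_Y(Y')=\pi_Y(X_j)$ by (P1) and \eqref{eq:order}. This proves the claim.

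Elements of $\mathbf L_i$ are early, so $\mathbf L_i$ is an initial segment of $\Yb(X_i,X_j)$. Symmetrically, everything after a late element is in $\mathbf L_j$, and $\mathbf L_j$ is a final segment. The two segments are disjoint by (P0). If three elements lay in neither, the middle one would be neither early nor late.
\end{proof}

\section{Constructing homomorphisms}

Let $F$ be the free group on a countably infinite basis $\mathcal A$, and give $\Pi=F^{\N}$ the product of the discrete topologies. Put
\[
I=\{(n,i): n\in\N,\ 1\le i\le n+1\}.
\]
Call a subset of $I$ \textbf{thin} if the number of its elements with first coordinate $n$ is bounded independently of $n$. The thin sets form a proper ideal containing the finite sets. Fix an ultrafilter $\mathcal U$ on $I$ containing no thin set. The phrase ``almost all $\nu\in I$'' always refers to $\mathcal U$.

Let $F^*=F^I/\mathcal U$ be the ultrapower. For $x=(x_n)\in\Pi$, let $x^*\in F^*$ have coordinate $x_n$ at $(n,i)$. The map $x\mapsto x^*$ factors through $\bar\Pi=\Pi/\oplus_{\N}F$.

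\begin{theorem}\label{transfer}
There are a continuous homomorphism $\iota:\Pi\to G$ and a homomorphism $\Phi:G\to F^*$ such that:
\begin{enumerate}[(i)]
\item $\Phi(\iota(x))=x^*$ for all $x\in\Pi$;
\item $\iota(\oplus_\N F)$ lies in the group generated by tenth powers of twists about separating curves;
\item $\Phi$ is trivial on $\PMCGc(S)$.
\end{enumerate}
\end{theorem}

We first work with a single curve.

\begin{lemma}\label{code}
Let $\gamma$ be end-separating, let $\gamma'\in G\cdot\gamma$ differ from $\gamma$, and let $m\ge2$. There are a homomorphism $\kappa:F\to\langle T_\gamma^{10},T_{\gamma'}^{10}\rangle$ and maps $\phi_1,\dots,\phi_m:G\to F$ such that:
\begin{enumerate}[(i)]
\item $\phi_i(g)$ depends only on the curve $g\gamma'$;
\item for any $g,h\in G$, we have $\phi_i(gh)=\phi_i(g)\phi_i(h)$ for all but at most six $i$;
\item $\phi_i(\kappa(w))=w$ for all $w\in F$ and all $i$.
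\end{enumerate}
\end{lemma}

\begin{proof}
By (P2) there is $D\ge0$ bounding all $d_Y(\gamma,\gamma')$. Choose a multiple $s$ of $10$ with $s>D+3\theta$. Put $T=T_\gamma^s$, $U=T_{\gamma'}^s$ and $P=\pi_\gamma(\gamma')$. For $j\in\N$ define
\[
g_j=U^{2j}T^{2j+1}U^{-2j},\qquad \tau_j=(\gamma,P,T^{2j+1}P).
\]
By (P3) the size of $\tau_j$ is within $\theta$ of $(2j+1)s$, so the size determines $j$. Moreover, no $g\in G$ carries $\tau_j$ to its reverse. Such a $g$ would fix $\gamma$ and so commute with $T$. This would give $P=gT^{2j+1}P=T^{4j+2}P$, contrary to (P0) and (P3). Thus the $\tau_j$ and their reverses lie in pairwise distinct orbits.

Fix an injection $(a,i)\mapsto j(a,i)$ from $\mathcal A\times\{1,\dots,m\}$ to $\N$, and set
\[
\kappa(a)=g_{j(a,1)}g_{j(a,2)}\cdots g_{j(a,m)} .
\]
Define the \emph{$i$-th label} of a turn to be $a$ on the orbit of $\tau_{j(a,i)}$, to be $a^{-1}$ on the orbit of its reverse, and to be $1$ on all other turns. Labels are $G$-invariant, and reversing a turn inverts them. Each turn has a nontrivial $i$-th label for at most one $i$. Let $\phi_i(g)$ be the ordered product of the $i$-th labels along $\sigma(\gamma',g\gamma')$. Then (i) holds.

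For (ii), apply Lemma~\ref{tripod} to $\gamma'$, $g\gamma'$ and $gh\gamma'$. For all but at most six $i$, the turns in $e_{12}$, $e_{23}$ and $e_{13}$ have trivial $i$-th label. Fix such an $i$, and let $x_k$ be the product of the $i$-th labels along $p_k$. Then $\phi_i(g)=x_1x_2^{-1}$, $\phi_i(h)=x_2x_3^{-1}$ and $\phi_i(gh)=x_1x_3^{-1}$.

For (iii) we may assume $w\ne1$. Substituting into the reduced word for $w$ gives $\kappa(w)=g_{j_1}^{\epsilon_1}\cdots g_{j_r}^{\epsilon_r}$ with $\epsilon_l=\pm1$. Consecutive indices are distinct, because $w$ is reduced and $m\ge2$. So
\[
\kappa(w)=U^{e_0}T^{k_1}U^{e_1}\cdots T^{k_r}U^{e_r},\qquad k_l=\epsilon_l(2j_l+1),
\]
with every $e_l$ even and nonzero. Consider the curves
\[
Y_0=\gamma',\quad Y_1=U^{e_0}\gamma,\quad Y_2=U^{e_0}T^{k_1}\gamma',\quad Y_3=U^{e_0}T^{k_1}U^{e_1}\gamma,\quad\dots,\quad Y_{2r}=\kappa(w)\gamma'.
\]
The three consecutive curves centered at $Y_{2l-1}$ form a translate of $(\gamma',\gamma,T^{k_l}\gamma')$. Those centered at $Y_{2l}$ form a translate of $(\gamma,\gamma',U^{e_l}\gamma)$. By (P3), Proposition~\ref{order} applies, and \eqref{eq:order} then identifies every turn of $\sigma(Y_0,Y_{2r})$.
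\begin{itemize}
\item The turn at $Y_{2l-1}$ is a translate of $\tau_{j_l}$ if $\epsilon_l=1$, and of its reverse if $\epsilon_l=-1$.
\item The turn at $Y_{2l}$, for $0<l<r$, has size within $\theta$ of an even multiple of $s$.
\item Any other turn has the form $(Y,\pi_Y(Y_l),\pi_Y(Y_{l+1}))$, and so has size at most $D$.
\end{itemize}
Turns of the last two kinds have only trivial labels. The $i$-th labels of the first kind spell $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Assume that $S$ has at least two ends; the remaining case is in the appendix. Choose an end that is not an isolated puncture. It has a neighborhood basis $V_1\supset V_2\supset\cdots$, each bounded by a single curve. We arrange that $V_1$ misses $\partial S$ and some other end, and that no $V_k\setminus V_{k+1}$ is an annulus.

Let $\gamma_n=\partial V_{3n}$. Pick a curve $\delta_n$ in $V_{3n-1}\setminus V_{3n+1}$ crossing $\gamma_n$ essentially, and put $\gamma_n'=T_{\delta_n}\gamma_n$. The pairs $\gamma_n\cup\gamma_n'$ lie in disjoint compact subsurfaces that leave every compact set.

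Lemma~\ref{code}, applied to $\gamma_n$, $\gamma_n'$ and $m=n+1$, gives $\kappa_n$ and $\phi_{n,i}$. Define
\[
\iota(x)=\prod_{n=1}^\infty\kappa_n(x_n),\qquad \Phi(g)=\big(\phi_{n,i}(g)\big)_{(n,i)\in I}.
\]
The supports of the factors are disjoint and escape, so $\iota$ is a continuous homomorphism into $G$. It satisfies (ii). For fixed $g$ and $h$, the set of $(n,i)$ at which multiplicativity fails is thin. Hence $\Phi$ is a homomorphism. Since $\iota(x)\gamma_n'=\kappa_n(x_n)\gamma_n'$, we have $\phi_{n,i}(\iota(x))=x_n$, which is (i). A compactly supported class fixes $\gamma_n'$ for all large $n$, which gives (iii).
\end{proof}

\section{Nested commutators}

\subsection{Subgroups of small rank}

Let $L$ be a finitely generated free group. Say that $x\in L$ is \textbf{indivisible in $L$} if some homomorphism $L\to\Z$ sends $x$ to $1$. If this fails, then $x\in L^p[L,L]$ for some prime $p$, because $H_1(L;\Z)$ is free abelian.

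\begin{lemma}\label{nested}
Let $F=A_1*\cdots*A_k*B$, with retractions $r_j:F\to A_j$. Let $y_j\in A_j$ and $z\in B$ be nontrivial, and put
\[
x=[y_1,[y_2,\dots,[y_k,z]\dots]].
\]
Suppose that $L\le F$ contains $x$, has rank at most $k$, and satisfies $y_j\notin r_j(L)$ for every $j$. Then $x$ is indivisible in $L$.
\end{lemma}

\begin{proof}
Suppose that $x\in L^p[L,L]$ for a prime $p$. Write $F=A*C$ and $x=[a,c]$, where $A=A_1$, $C=A_2*\cdots*A_k*B$, $a=y_1$ and $1\ne c\in C$. In the Bass--Serre tree of $A*C$, each $g\in F$ is an edge directed from the vertex $gA$ to the vertex $gC$. For $\ell\in L$, let $\chi(\ell)$ be the signed number of edges of the orbit $La$ on the path from $A$ to $\ell A$. This is a homomorphism $L\to\Z$, so $p$ divides $\chi(x)$.

The path from $A$ to $xA$ crosses the edges $a$, $ac$, $aca^{-1}$, $x$ with signs $+,-,+,-$. The last two are killed by $r_1$. They are therefore not in $La$, since $a\notin r_1(L)$. As $\chi(x)\ne1$, we must have $ac\in La$. Hence $aca^{-1}\in L$, and also $c=x^{-1}aca^{-1}\in L$.

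The vertices $C$ and $aC$ lie in different $L$-orbits, again because $a\notin r_1(L)$. Edge stabilizers are trivial, so by \cite{Ser}
\[
L=L_1*L_2*R,
\]
where $L_1=L\cap C$ and $L_2$ is conjugate in $L$ to $L\cap aCa^{-1}\ne1$. Thus $\rank L_1<\rank L$. The retraction onto $L_1$ sends $x$ to $c^{-1}$, so $c\in L_1^p[L_1,L_1]$.

We can now repeat the argument with $(C,c,L_1)$ in place of $(F,x,L)$. After $k$ steps we reach a subgroup of rank zero containing $z$, a contradiction.
\end{proof}

\subsection{Depth}

A \textbf{family} is a collection $L=(L_\nu)_{\nu\in I}$ of subgroups of $F$ whose ranks have a common finite bound. Operations on families are performed coordinatewise. Assertions such as $x\in L$, or $L\le[M,M]$, or ``$x$ is indivisible in $L$'', are required to hold for almost all $\nu$. A finite subset of $F^*$ generates a family, after choosing representatives.

\begin{definition}
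By recursion on $\alpha$, a family $L$ has \textbf{depth at least $\alpha$} if for every $\beta<\alpha$ there is a family $M$ of depth at least $\beta$ with $L\le[M,M]$.
\end{definition}

For $L\le F$, let $\sqrt L$ be the smallest subgroup containing $L$ that is closed under taking roots in $F$.

\begin{lemma}\label{depth}
\begin{enumerate}[(i)]
\item A finite subset of $(F^*)^{(\alpha)}$ generates a family of depth at least $\alpha$.
\item If $L$ is a family of depth at least $\alpha$, then so are $\sqrt L$ and the image of $L$ under any endomorphism of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $\alpha$. For (i) and $\beta<\alpha$, write the given elements as products of commutators of finitely many elements of $(F^*)^{(\beta)}$, and let these generate $M$. The statement about endomorphisms is immediate.

For a subgroup $L\le F$, a homomorphism $\sqrt L\to\Z$ has root-closed kernel. So it vanishes if it vanishes on $L$. Since $\sqrt L$ is free, $\rank\sqrt L\le\rank L$, and the root closure of a family is a family. Finally $[\sqrt M,\sqrt M]$ is root-closed, so $L\le[M,M]$ implies $\sqrt L\le[\sqrt M,\sqrt M]$.
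\end{proof}

\subsection{The element associated to a tree}

A \textbf{tree} is a set $\Tc$ of finite sequences in $\N$ that is closed under taking initial segments. It may be empty. We write $|t|$ for the length of $t$, and $tj$ for $t$ followed by $j$. Put $\rho(t)=0$ if $t\notin\Tc$, and $\rho(t)=\infty$ if $t$ lies on an infinite branch of $\Tc$. For the remaining $t$ define recursively
\[
\rho(t)=\sup_{j\in\N}\,(\rho(tj)+1).
\]
We regard $\infty$ as larger than every ordinal. For every ordinal $\beta$,
\begin{equation}\label{eq:rank}
\rho(t)>\beta\iff t\in\Tc\ \text{ and }\ \rho(tj)\ge\beta\text{ for some }j .
\end{equation}
The \textbf{rank} of $\Tc$ is $\rho(\emptyset)$. Every countable ordinal occurs as a rank: attach trees of all smaller ranks to a new root.

We always replace $\Tc$ by its double, the set of $(t_1,\dots,t_l)$ with $(\lceil t_1/2\rceil,\dots,\lceil t_l/2\rceil)\in\Tc$. This preserves the rank and ensures that $\rho(tj)=\rho(t(j+1))$ for odd $j$.

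Index the basis of $F$ as $\{a_t\}$, where $t$ runs over all finite sequences. For fixed $n$, define by downward recursion on $|t|$
\[
w_{t,n}=\begin{cases}
a_t & \text{if } t\notin\Tc \text{ or } |t|\ge n,\\
[w_{t1,n},[w_{t2,n},\dots,[w_{tn,n},a_t]\dots]] & \text{otherwise.}
\end{cases}
\]
Let $A_t$ be generated by the letters whose index begins with $t$. Then $w_{t,n}\in A_t$. It is nontrivial, since nontrivial elements of different free factors do not commute. Put $w_t=(w_{t,n})_n\in\Pi$, and let $\bar w_t$ be its image in $\bar\Pi$.

\begin{proposition}\label{trees}
Let $\alpha$ be an ordinal.
\begin{enumerate}[(i)]
\item If $\rho(t)\ge\alpha$, then $\bar w_t\in\bar\Pi^{(\alpha)}$.
\item If $w_t^*$ lies in a family $L$ of depth at least $\alpha$, then $\rho(t)\ge\alpha$.
\item If in (ii) we have $\rho(t)=\alpha$, then $w_t^*$ is indivisible in $L$.
\end{enumerate}
\end{proposition}

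\begin{proof}
(i) We induct on $\alpha$, for all $t$ at once. Let $\beta<\alpha$. By \eqref{eq:rank} and doubling, $t\in\Tc$ and there is a $j$ with $\rho(tj)=\rho(t(j+1))\ge\beta$. So $\bar w_{tj}$ and $\bar w_{t(j+1)}$ lie in $\bar\Pi^{(\beta)}$. Let $u_i\in\bar\Pi$ have $n$-th coordinate $[w_{ti,n},\dots,[w_{tn,n},a_t]\dots]$ for all large $n$. Then
\[
\bar w_t=u_1,\qquad u_i=[\bar w_{ti},u_{i+1}]\quad\text{for all } i.
\]
By normality $u_{j+1}\in\bar\Pi^{(\beta)}$, and so $u_j\in\bar\Pi^{(\beta+1)}$. By normality again, $u_1\in\bar\Pi^{(\beta+1)}$. This holds for all $\beta<\alpha$, as required.

For the other two parts we use the following observation.
\begin{quote}
$(*)$ Suppose that $w_t^*$ lies in a family $M$ and is not indivisible in it. Then $t\in\Tc$, and for some $j$ we have $w_{tj}^*\in r_j(M)$, where $r_j$ is the retraction of $F$ onto $A_{tj}$.
\end{quote}
A basis letter is indivisible in every finitely generated subgroup containing it, so $t\in\Tc$. Let $k\ge1$ bound the ranks of $M$. Almost all $\nu=(n,i)$ have $n>\max(k,|t|)$. For almost all $\nu$, Lemma~\ref{nested} with the factors $A_{t1},\dots,A_{tk}$ therefore gives a $j\le k$ with $w_{tj,n}\in r_j(M_\nu)$. One of these finitely many $j$ works for almost all $\nu$. This proves $(*)$.

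(ii) We induct on $\alpha$. For $\beta<\alpha$, choose $M$ of depth at least $\beta$ with $L\le[M,M]$. Then $(*)$ applies to $M$, and $r_j(M)$ has depth at least $\beta$ by Lemma~\ref{depth}. By induction $\rho(tj)\ge\beta$, so $\rho(t)>\beta$.

(iii) Otherwise $(*)$ applies to $L$. Then (ii) gives $\rho(tj)\ge\alpha$, so $\rho(t)>\alpha$.
\end{proof}

\section{Proof of Theorems \ref{A}, \ref{B} and \ref{E}}

\subsection{Upper bounds}

We use the boundedness theorem of descriptive set theory: a well-founded analytic relation on a Polish space has countable rank \cite[Theorem 31.1]{Kec}.

\begin{proposition}\label{upper}
If $H$ is a Polish group, then $\Pc(H)$ is analytic and equals $H^{(\omega_1)}$.
\end{proposition}

\begin{proof}
Let $X=\bigsqcup_{k\ge1}H^k$. For $u,v\in X$, write $v\prec u$ if each entry of $u$ lies in the commutator subgroup of the group generated by the entries of $v$. This relation is a countable union of closed sets.

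An element $g$ lies in $\Pc(H)$ if and only if there is an infinite chain $(g)\succ u_1\succ u_2\succ\cdots$. Indeed, such a chain can be built inside any perfect subgroup containing $g$, and conversely the entries of a chain generate a perfect subgroup. So $\Pc(H)$ is analytic.

Let $g\notin\Pc(H)$. Let $X_g$ consist of $(g)$ and all tuples reached from it by finite descending chains. The restriction of $\prec$ to $X_g$ is analytic and well-founded, so $(g)$ has a countable rank $\eta$. By induction on $\alpha$, a tuple in $X_g$ with all entries in $H^{(\alpha)}$ has rank at least $\alpha$: for each $\beta<\alpha$ it has a predecessor with all entries in $H^{(\beta)}$. Hence $g\notin H^{(\eta+1)}$.
\end{proof}

\begin{proposition}\label{lowgenus}
If $S$ has genus at most one, then $G^{(\omega)}=1$.
\end{proposition}

\begin{proof}
Write $S=\hat S\setminus E$, where $\hat S$ is compact and $E$ is an infinite, compact, totally disconnected subset of its interior. For each finite $E_0\subset E$ with at least three points, there is a forgetful homomorphism from $G$ to $\Gamma=\PMCG(\hat S\setminus E_0)$.

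We claim that $\Gamma^{(\omega)}=1$. Glue a twice-punctured disk to each boundary component to obtain a punctured sphere or torus $\Sigma$. Then $\Gamma$ embeds in $\PMCG(\Sigma)$, which embeds in $\operatorname{Out}(\pi_1\Sigma)$ \cite[Theorems 3.18 and 8.8]{FM}. Its action on $H_1(\Sigma;\mathbb F_2)$ is trivial on the span of the peripheral classes, which has codimension at most two. Since $\mathrm{GL}_2(\mathbb F_2)$ is solvable, the image of this action is solvable. The kernel of the action of $\operatorname{Out}(\pi_1\Sigma)$ on $H_1(\Sigma;\mathbb F_2)$ is residually a finite $2$-group \cite[Theorem 1.4]{Par}. The claim follows.

So any $f\in G^{(\omega)}$ is trivial in every $\Gamma$. Given a curve $c$, cover $E$ by the interiors of finitely many disjoint closed disks, at least three, each meeting $E$ and missing $c\cup f(c)$. Let $E_0$ contain one point of $E$ from each disk. Then $c$ and $f(c)$ are homotopic in $\hat S\setminus E_0$. This surface retracts onto the complement of the open disks, so they are homotopic in $S$.

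Thus $f$ fixes every curve. By the Alexander method \cite{HMV} it is trivial on the interior of $S$, and so it is a product of boundary twists. The boundary twists freely generate an abelian subgroup of $\Gamma$, so $f=1$.
\end{proof}

\subsection{Lower bounds}

Let $\Pi_\alpha=\Pi^{(\alpha)}$ for finite $\alpha$. For infinite $\alpha$, let $\Pi_\alpha$ be the preimage in $\Pi$ of $\bar\Pi^{(\alpha)}$. In both cases $\Pi_\alpha$ is normal in $\Pi$, is preserved by coordinatewise endomorphisms, and maps onto $\bar\Pi^{(\alpha)}$.

\begin{lemma}\label{into}
If $\alpha$ is finite or $S$ has genus at least two, then $\iota(\Pi_\alpha)\le G^{(\alpha)}$.
\end{lemma}

\begin{proof}
The finite case is clear. In genus at least two, Lemma~\ref{P0} and Theorem~\ref{transfer}(ii) show that $\iota$ induces a homomorphism $\bar\Pi\to G/G_0$. Since $G_0$ is perfect, it lies in every term of the series. By induction, $(G/G_0)^{(\alpha)}=G^{(\alpha)}/G_0$ for all $\alpha$, and the lemma follows.
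\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\alpha$ be countable, and assume that it is finite if the genus is at most one. Take a tree of rank $\alpha$. By Proposition~\ref{trees}(i), some $v\in\Pi_\alpha$ agrees with $w_\emptyset$ in all but finitely many coordinates. Then $\iota(v)\in G^{(\alpha)}$ by Lemma~\ref{into}.

If $\iota(v)$ were in $G^{(\alpha+1)}$, then $w_\emptyset^*=\Phi(\iota(v))$ would be in $(F^*)^{(\alpha+1)}$. Lemma~\ref{depth}(i) and Proposition~\ref{trees}(ii) would then give $\rho(\emptyset)\ge\alpha+1$. So $G^{(\alpha)}$ is not perfect. Propositions \ref{upper} and \ref{lowgenus} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $H=\PMCG(S)$. In finite genus $H=G$, so assume that the genus is infinite. From $[H,H]\le G\le H$ we get $H^{(k+1)}\le G^{(k)}\le H^{(k)}$ for finite $k$. Hence $H^{(\alpha)}=G^{(\alpha)}$ for all $\alpha\ge\omega$. The series of $H$ therefore also becomes constant exactly at $\omega_1$.
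\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
The set $\Pc(G)$ is analytic by Proposition~\ref{upper}. To a tree $\Tc$ associate $f_\Tc=\iota(w_\emptyset)$. Each $w_{\emptyset,n}$ depends only on whether finitely many given sequences belong to $\Tc$, so $\Tc\mapsto f_\Tc$ is continuous. As in the proof of Theorem~\ref{A}, we have $f_\Tc\in G^{(\alpha)}$ if and only if $\rho(\emptyset)\ge\alpha$. Thus $f_\Tc\in\Pc(G)$ if and only if $\Tc$ has an infinite branch. The trees with an infinite branch form a complete analytic set \cite[Theorem 27.1]{Kec}.
\end{proof}

\section{Pure subgroups of $H_1(G^{(\alpha)};\Z)$}\label{sec:pure}

Fix a countable ordinal $\alpha$ and put $N=(F^*)^{(\alpha)}$. Homology has integer coefficients, and $[x]$ is the class of $x$. We first construct single cyclic subgroups and then combine them.

\begin{proposition}\label{cyclic}
Suppose that $m=0$, or that $m\ge2$ and $\alpha\ge1$. There is $x_m\in\Pi_\alpha$ with $m[x_m]=0$ in $H_1(\Pi_\alpha)$ such that, for all $q\in\Z$ and $k\ge1$,
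\[
q[x_m^*]\in kH_1(N)\quad\Longrightarrow\quad q\in k\Z+m\Z .
\]
\end{proposition}

Take a tree of rank $\alpha$, and $v\in\Pi_\alpha$ agreeing with $w_\emptyset$ in all but finitely many coordinates. By Proposition~\ref{trees}(iii),
\begin{equation}\label{eq:v}
v^*\text{ is indivisible in every family of depth at least $\alpha$ that contains it.}
\end{equation}

\subsection{Elements of infinite order}

\begin{proof}[Proof of Proposition~\ref{cyclic} for $m=0$]
Let $x_0=v$. Suppose that $(v^*)^q=z_0^k\prod_i[z_{2i-1},z_{2i}]$ with finitely many $z_i\in N$. The family generated by $v^*$ and the $z_i$ has depth at least $\alpha$. By \eqref{eq:v}, in almost every coordinate it has a homomorphism to $\Z$ sending $v^*$ to $1$. Applying one of these to the equation shows that $k$ divides $q$.
\end{proof}

\subsection{Constructing torsion elements}

Now let $m\ge2$ and $\alpha\ge1$. Split the basis into three infinite parts, so that $F=B*C*D$ with each factor a copy of $F$. Let $b,c,d\in\Pi_\alpha$ be the coordinatewise copies of $v$ in these factors. Put
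\[
u=b^m[c,d]\in\Pi_\alpha,\qquad h=(u_n^{\,n})_n\in\Pi,\qquad x_m=[b,h]\in\Pi_\alpha .
\]
Since $h$ commutes with $u$, in $H_1(\Pi_\alpha)$ we have
\[
m[b]=[u]=[huh^{-1}]=m[hbh^{-1}].
\]
So $m[x_m]=0$. To show that $[x_m^*]$ survives, we treat $h$ as a new generator that commutes with $u$.

For $\nu=(n,i)$ with $v_n\ne1$, let
\[
E_\nu=F*_{\langle u_n\rangle}\big(\langle u_n\rangle\times\Q\big).
\]
Let $\pr:E_\nu\to F$ be the retraction killing $\Q$, and let $\xi:E_\nu\to\Q$ be the retraction killing $F$.

\begin{lemma}\label{lift}
For every finite $\Omega\subset F^*$ there are maps $\Psi_\nu:F\to E_\nu$ such that, for almost all $\nu=(n,i)$:
\begin{enumerate}[(i)]
\item $\pr\circ\Psi_\nu$ is the identity, $\Psi_\nu(g^{-1})=\Psi_\nu(g)^{-1}$, $\Psi_\nu(b_n)=b_n$, and $\xi(\Psi_\nu(h_n))=1$;
\item $\Psi_\nu(g_\nu g'_\nu)=\Psi_\nu(g_\nu)\Psi_\nu(g'_\nu)$ for all $g,g'\in\Omega$.
\end{enumerate}
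\end{lemma}

\begin{proof}
The reduced word for $u_n$ is a nonempty block of letters from $B$ followed by a nonempty block of other letters. In particular it is cyclically reduced. No nonempty proper suffix is also a prefix: such a suffix would start in the first block and so contain the whole second block, while a proper prefix has fewer letters outside $B$. An overlap of $u_n$ with $u_n^{-1}$ would give a nonempty reduced word equal to its inverse. So the occurrences of $u_n^{\pm1}$ in any reduced word are disjoint. A maximal string $u_n^e$ of adjacent occurrences is a \emph{run}.

Given an odd function $\mu:\Z\to\Q$, define $\Psi_\nu(g)$ by replacing each run $u_n^e$ in the reduced word for $g$ by $(u_n^e,\mu(e))\in\langle u_n\rangle\times\Q$. Then (i) holds provided that $\mu(n)=1$.

Consider a product $gg'$ without cancellation. If no run of $gg'$ meets both factors, then $\Psi_\nu(gg')=\Psi_\nu(g)\Psi_\nu(g')$. Otherwise exactly one run does. It has the form $u_n^e=u_n^{e'}u_n^{\epsilon}u_n^{e''}$, where $|\epsilon|\le1$ and $u_n^{e'}$, $u_n^{e''}$ are empty or are runs of $g$, $g'$ respectively. Since $\Q$ commutes with $u_n$, multiplicativity then holds as soon as
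\begin{equation}\label{eq:mu}
\mu(e)=\mu(e')+\mu(e'').
\end{equation}
For an arbitrary product, write $g=g_1g_2$, $g'=g_2^{-1}g_3$ and $gg'=g_1g_3$, all without cancellation. Three conditions of the form \eqref{eq:mu} then suffice. We take $e=e'=e''=0$ when a condition is not needed.

As $\nu$ varies, the exponents arising from pairs in $\Omega$ define finitely many triples $(e,e',e'')$ in $\Z^*=\Z^I/\mathcal U$, each with $e-e'-e''\in\Z$. The group $\Z^*/\Z$ is torsion-free, and the element $\mathbf n=(n)_{(n,i)}$ is nonzero in it. So there is a homomorphism $\mu^*:\Z^*\to\Q$ with $\mu^*(\Z)=0$ and $\mu^*(\mathbf n)=1$.

Let $J\subset\Z^*$ be a finite symmetric set containing $0$, $\mathbf n$ and the entries of the triples. For almost all $\nu$, the map $e\mapsto e_\nu$ is injective on $J$ and respects negation. For these $\nu$, set $\mu(e_\nu)=\mu^*(e)$ for $e\in J$, and $\mu=0$ elsewhere. This function is odd, sends $n$ to $1$, and satisfies all the required conditions \eqref{eq:mu}.
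\end{proof}

\begin{proof}[Proof of Proposition~\ref{cyclic} for $m\ge2$]
Suppose that
\[
[b^*,h^*]^q=z_0^k\prod_i[z_{2i-1},z_{2i}]
\]
with finitely many $z_i\in N$. Since $\alpha\ge1$, we can also write each $z_i$ as a product of commutators in $F^*$. Apply Lemma~\ref{lift} to the set $\Omega$ of values of all subwords of these finitely many equations. For almost all $\nu$, the equations remain true in $E_\nu$ when each variable is replaced by its image under $\Psi_\nu$.

Let $L$ be the family generated by $b^*$, $(hbh^{-1})^*$ and the $z_i$, all of which lie in $N$. Let $r:F\to F$ kill $C$ and $D$ and identify $B$ with $F$. Thus $r(b_n)=v_n$ and $r(u_n)=v_n^m$. By Lemma~\ref{depth}, the family $K=\sqrt{r(L)}$ has depth at least $\alpha$. By \eqref{eq:v}, for almost all $\nu$ there is a homomorphism $\psi:K_\nu\to\Z$ with $\psi(v_n)=1$.

Fix one $\nu=(n,i)$ with all these properties, and denote images under $\Psi_\nu$ by tildes. Let $M\le E_\nu$ be generated by $b_n$, $\tilde hb_n\tilde h^{-1}$ and the $\tilde z_i$. Then $\pr(M)=L_\nu$. Also $\xi(M)=0$, because each $\tilde z_i$ is a product of commutators.

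Define $\chi:M\to\Z/m$ by $\chi=\psi\circ r\circ\pr$ modulo $m$, and let $M$ act on the Bass--Serre tree of $E_\nu$. A nontrivial element of $M$ fixing an edge is conjugate in $E_\nu$ to some $u_n^e$ with $e\ne0$. Its image under $r\circ\pr$ is $y^{me}$ for a conjugate $y$ of $v_n$. Since $K_\nu$ is root-closed, $y\in K_\nu$. So $\chi$ vanishes on all edge stabilizers.

The presentation of $M$ as the fundamental group of a graph of groups now gives a homomorphism $\chi_0:M\to\Z/m$. It equals $\chi$ on the stabilizer $M\cap F$ of the vertex $F$, and it vanishes on the other vertex groups and on the stable letters. The vertex $\tilde hF$ is not in the $M$-orbit of $F$, because $\xi$ kills $M$ and $F$ but not $\tilde h$. Therefore
\[
\chi_0(b_n)=1,\qquad \chi_0(\tilde hb_n\tilde h^{-1})=0,\qquad \chi_0([b_n,\tilde h])=1 .
\]
Applying $\chi_0$ to the lifted equation gives $q\equiv k\,\chi_0(\tilde z_0)\pmod m$.
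\end{proof}

\subsection{Proof of Theorem \ref{C}}

Let $\alpha$ be smaller than the derived length of $G$. Let $A=\oplus_{s\in R}\,\Z/m_s\Z$, where $R\subset\{0,1\}^\N$ and each $m_s$ is allowed in Proposition~\ref{cyclic}. Write $F$ as a free product of copies of itself, indexed by the finite binary strings.

For $s\in R$, let $e_s$ and $p_s$ be the coordinatewise endomorphisms of $\Pi$ and of $F^*$ whose $n$-th coordinates are the inclusion of, and the projection onto, the copy indexed by the first $n$ digits of $s$. On $F^*$ the composition $p_se_s$ is the identity, and $p_se_{s'}$ is trivial for $s'\ne s$.

By Lemma~\ref{into} and Proposition~\ref{cyclic}, there is a homomorphism
\[
A\to H_1(G^{(\alpha)}),\qquad (q_s)\mapsto\sum_s q_s\,[\iota(e_sx_{m_s})].
\]
Suppose that the image of $(q_s)$ is divisible by $k$. Applying $\Phi$ and then $p_s$ gives $q_s[x_{m_s}^*]\in kH_1(N)$. Hence $q_s\in k\Z+m_s\Z$ for each $s$, that is, $(q_s)\in kA$. So the image is pure, and the kernel lies in $\bigcap_k kA=0$. \qed

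\begin{proof}[Proof of Corollary~\ref{D}]
Divisible groups and compact abelian groups are pure-injective: a homomorphism into one of them from a pure subgroup of an abelian group extends to the whole group \cite[\S38]{Fuc}. Each group in the statement is a quotient of $\oplus_{2^{\aleph_0}}\Z$. By Theorem~\ref{C}, the quotient map extends to $H_1(G^{(\alpha)})$.
\end{proof}

\begin{remark}
The Torelli group $\mathcal I(S)$ is a closed subgroup of $G$ (see \cite{PW}), and it contains $\iota(\Pi)$ by Theorem~\ref{transfer}(ii). For finite $\alpha$ we thus have $\iota(\Pi_\alpha)\le\mathcal I(S)^{(\alpha)}\le G^{(\alpha)}$. So the proofs above give Theorem~\ref{C} and Corollary~\ref{D} for every finite term of the derived series of $\mathcal I(S)$.
\end{remark}

\section{Remaining questions}

Theorem~\ref{A} settles the length of the series, but we have not determined its factors up to isomorphism. In particular, our construction of torsion needs $\alpha\ge1$. The element $x_m$ is a commutator in $\Pi$, so it gives nothing in $H_1(G;\Z)$.

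\begin{question}
If $S$ has genus at least three, does $H_1(G;\Z)$ contain nontrivial elements of odd order?
\end{question}

In the other direction, Domat's divisible elements live in the first factor, and we do not know whether the later factors have any.

\begin{question}
Does $H_1(G^{(\alpha)};\Z)$ contain a copy of $\Q$ for some $\alpha\ge1$?
\end{question}

\appendix
\section{Appendix: One-ended surfaces}

It remains to prove Theorem~\ref{transfer} when $S$ has one end. As in the appendix of \cite{Dom} by Dickmann and Domat, we create a second end by removing an interior point. Call the resulting surface $S^\circ$. Both surfaces have exactly one end accumulated by genus, so $G=\PMCG(S)$ and $\overline{\PMCGc(S^\circ)}=\PMCG(S^\circ)$. That appendix establishes the Birman exact sequence in infinite type:
\[
1\to\pi_1(S)\to\PMCG(S^\circ)\to G\to1 .
\]

Let $\iota^\circ$ and $\Phi^\circ$ be the maps constructed in Section 5 for $S^\circ$. The group $\pi_1(S)$ is generated by simple loops. Pushing the point along a simple loop is a product of two Dehn twists of opposite sign. So the kernel lies in $\PMCGc(S^\circ)$, and $\Phi^\circ$ descends to a homomorphism $\Phi:G\to F^*$.

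Let $\iota$ be $\iota^\circ$ followed by the continuous forgetful map. Property (i) of Theorem~\ref{transfer} is inherited. Property (ii) holds because a separating twist maps to a separating twist or to the identity. Property (iii) holds because every compactly supported class on $S$ has a compactly supported lift. \qed

\end{document}
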